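\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[centering, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\normt}[1]{\lVert#1\rVert_2}
\newcommand{\Leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\leg}[2]{\big(\frac{#1}{#2}\big)}
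\newcommand{\sumflat}{\mathop{\sum\nolimits^\flat}}

\begin{document}

\title{A short proof of the large sieve for fixed order characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of de Faveri's large sieve inequality for Hecke characters of order $n \geq 3$, in its full generality. The idea is to drop the power free condition from both variables. For the resulting operator norm the zero frequency in Poisson summation dominates, and the other frequencies can be absorbed. The proof needs no recursion, no conductors or root numbers, and no evaluation of Gauss sums.
\end{abstract}

\maketitle

\section{Introduction}

Heath-Brown \cite{HB95} showed that Jacobi symbols with squarefree entries are almost orthogonal. With $a$ and $b$ running over odd squarefree positive integers, arbitrary complex numbers $\lambda_b$ satisfy
\begin{equation}\label{eq:quadratic}
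    \sum_{a \leq A} \Big| \sum_{b \leq B} \lambda_b \Leg{a}{b}_2 \Big|^2 \ll_\eps (AB)^\eps (A+B) \normt{\lambda}^2.
\end{equation}
For characters of higher order, the conjecturally optimal analogue of \eqref{eq:quadratic} was recently obtained by de Faveri \cite{dF26}. The purpose of this paper is to prove his theorem by a simpler argument.

\subsection{Results}

Fix an integer $n \geq 3$ and a number field $K$ which contains a primitive $n$-th root of unity. Fix also a finite set $S$ of finite places, including those above $n$, for which the ring $R$ of $S$-integers is a principal ideal domain. We write $I(S)$ for the non-zero integral ideals with no prime factor in $S$, and $\cN$ for the absolute norm. The $n$-th order Hecke characters $\chi_\fa$ of \cite{FF04, FHL03}, indexed by $\fa \in I(S)$, are recalled in Section~\ref{sec:hecke}. All implied constants may depend on these data. The quantity to be estimated is
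\begin{equation*}
    \Theta_n(A, B) := \sup_{\normt{\lambda} = 1} \sumflat_{\cN(\fa) \leq A} \Big| \sumflat_{\cN(\fb) \leq B} \lambda_\fb \chi_\fa(\fb) \Big|^2,
\end{equation*}
where $\flat$ restricts a sum to the $n$-th power free members of $I(S)$.

When both variables are squarefree, the bound $(AB)^\eps(A + B + (AB)^{2/3})$ was proved by Heath-Brown \cite{HB00} for cubic symbols over the Eisenstein integers, and by Blomer, Goldmakher, and Louvel \cite{BGL14} for all $n$ and $K$. Some term beyond $A+B$ is necessary. Dunn and Radziwi{\l}{\l} \cite{DR24} discovered this for $n=3$ under the generalized Riemann hypothesis. De Faveri, Dunn, and Hoffstein \cite{DDH26} then gave unconditional lower bounds for the classical cubic and quartic families, and predicted the true size for every $n$ (see \cite{XS26} for the sextic case). The following upper bound matches their prediction.

\begin{theorem}[Large sieve upper bound, {\cite[Theorem 1.1]{dF26}}]\label{thm:main}
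    For all $A, B \geq 1$ and $\eps > 0$,
    \begin{equation*}
        \Theta_n(A, B) \ll_\eps (AB)^\eps \big(A + B + A^{1-1/n}B^{2/n} + A^{2/n}B^{1-1/n}\big).
    \end{equation*}
\end{theorem}

Let $\Omega_n(A,B)$ be defined like $\Theta_n(A,B)$, but with $\fa$ and $\fb$ running over \emph{all} ideals of $I(S)$ in the given ranges. Our route to Theorem~\ref{thm:main} passes through the next estimate.

\begin{theorem}[Unrestricted large sieve]\label{thm:unrestricted}
    For all $A, B \geq 1$ and $\eps > 0$,
    \begin{equation*}
        \Omega_n(A, B) \ll_\eps (AB)^\eps \big(AB^{1/n} + A^{1/n}B\big).
    \end{equation*}
\end{theorem}

Theorem~\ref{thm:unrestricted} is an easy consequence of Theorem~\ref{thm:main}. Our point is that it is simpler to prove directly, and that one application of Poisson summation then returns Theorem~\ref{thm:main}. No earlier large sieve inequality is used. The inputs are the reciprocity law, the unit theorem, Poisson summation, and elementary counts of ideals.

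\subsection{Discussion of the main ideas}

\subsubsection{Dropping the power free condition}

In this sketch we take $A \geq B$, and $\lesssim$ hides small powers and terms coming from common factors. Let $\fb$ run over any family of ideals of norm about $B$, at most $\nu$ of which share the same $n$-th power free part. After opening the square, Poisson summation in $\fa$ and reciprocity give
\begin{equation}\label{eq:sketch}
    \sum_{\cN(\fa) \leq A} \Big| \sum_{\fb} \lambda_\fb \chi_\fa(\fb) \Big|^2 \lesssim \Big( A\nu + \frac{A}{B} \cdot \Omega_n\Big(B, \frac{B^2}{A}\Big) \Big) \normt{\lambda}^2,
\end{equation}
where $A\nu$ comes from the zero frequency. We use this inequality twice.

First take the family of all ideals, so that $\nu \ll B^{1/n}$. Let $H$ be the best constant in $\Omega_n(A,B) \leq HAB^{1/n}$ for $A/B \geq \rho$ and $B$ up to a given size. The dual pair $(B, B^2/A)$ has the same ratio as $(A,B)$, so the second term in \eqref{eq:sketch} is at most
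\begin{equation*}
    HA(B^2/A)^{1/n} \leq \rho^{-1/n} \cdot HAB^{1/n}.
\end{equation*}
Hence $H \lesssim 1 + \rho^{-1/n}H$. If $\rho$ is a suitable small power, the last term is absorbed by the left side and $H \lesssim 1$. This is Theorem~\ref{thm:unrestricted}, since enlarging $A$ to $\rho A$ is harmless.

Now take the $n$-th power free family. Then $\nu = 1$, and \eqref{eq:sketch} gives the bound $A + A(B^2/A)^{1/n}$ of Theorem~\ref{thm:main}.

\subsubsection{Avoiding root numbers}

We apply Poisson summation to $\leg{\cdot}{b_1}\overline{\leg{\cdot}{b_2}}$ with the modulus $b_1b_2$, whether or not $b_1$ and $b_2$ are coprime and whether or not the character is primitive. For each frequency $k \neq 0$ we write $b_i = c_im_i$, where $c_i$ collects the primes dividing $k$. The variables $m_1$ and $m_2$ then separate by the Chinese remainder theorem and reciprocity. There are very few choices for $c_1$ and $c_2$, and for the Gauss sum modulo $c_1c_2$ an upper bound from Parseval's identity is enough. This one factorization deals with repeated and common prime factors at the same time.

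\subsubsection{Relation to earlier proofs}

Completing a sum by positivity, combining Poisson summation with reciprocity and duality, and enlarging the longer range are all taken from Heath-Brown \cite{HB95, HB00}, whose method was carried to number fields in \cite{GL13, BGL14}. Two further ideas are de Faveri's \cite[Section 1.3]{dF26}: that it pays to enlarge the squarefree family, and that the loss from repeated prime factors is repaid by the shortening of both dual sums. The second reappears in Lemma~\ref{lem:dual}. Poisson summation with imprimitive Gauss sums is familiar from \cite{Sou00}, and working with $S$-integers is customary for metaplectic forms, as in \cite{BB06}.

Jiang, Lau, and Tang \cite{JLT26} recently proved \eqref{eq:quadratic} without recursion, which encouraged us to remove it here. They also work with the full product modulus, but design their weights so that the dual sum has a favourable sign and can be discarded. We have to keep the dual sum, since it produces the term $A^{1-1/n}B^{2/n}$.

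Compared with \cite{dF26}, we dispense with the conductor computation, Hecke's functional equation and the coupled root numbers (Lemmas 2.4, 3.1 and 3.3 there), the monotonicity argument with auxiliary primes (Lemma 4.2), the separate sorting by greatest common divisor (Lemma 4.4), the removal of $n$-th powers (Lemma 6.1), and the iteration on exponents with its initial bound (Section 7). One operator norm takes the place of three.

\section{Background}

\subsection{Number fields}

The map $\fa \mapsto \fa R$ identifies $I(S)$ with the non-zero ideals of $R$, preserving norms and factorizations. From now on divisibility refers to $R$. There are $O(X)$ ideals of norm at most $X$, and each has $O_\eps(X^\eps)$ divisors. We write $c \mid k^\infty$ if every prime factor of $c$ divides $k$. For $k \neq 0$, Rankin's trick gives
\begin{equation}\label{eq:rankin}
    \#\{cR : c \mid k^\infty,\ \cN(c) \leq X\} \leq X^\eps \prod_{p \mid k} \big(1 - \cN(p)^{-\eps}\big)^{-1} \ll_\eps (X\cN(k))^\eps,
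\end{equation}
where $\cN(k) := |R/kR|$.

Let $\tS$ consist of $S$ and the infinite places, which are all complex because $n \geq 3$. Put $s := |\tS|$ and embed $K$ diagonally in $K_S := \prod_{v \in \tS} K_v$. With normalized absolute values, the formula $\cN(x) = \prod_{v \in \tS} |x|_v$ extends the norm to a surjection $K_S^\times \to (0, \infty)$.

The unit theorem \cite[Chapter II, \S18]{CF67} states that $u \mapsto (\log |u|_v)_{v \in \tS}$ maps $R^\times$, with finite kernel, onto a full lattice in the hyperplane of vectors with sum zero. We need two consequences.
\begin{itemize}
    \item[(U1)] There is a constant $C_0 \geq 1$ such that any $x \in K_S^\times$, after multiplication by the $n$-th power of a unit of $R$, satisfies $C_0^{-1} \leq |x|_v \cN(x)^{-1/s} \leq C_0$ for all $v \in \tS$. We then call $x$ \emph{balanced}.
    \item[(U2)] For $X \geq 1$, a non-zero ideal of $R$ has $O((\log 2X)^{s-1})$ generators $k$ with $|k|_v \leq X$ for all $v \in \tS$.
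\end{itemize}
For (U1), the $n$-th powers of units still give a full lattice. For (U2), the inequality $\cN(k) \geq 1$ forces $X^{1-s} \leq |k|_v \leq X$, so we are counting lattice points in a box of side $O(\log 2X)$.

\subsection{The residue symbol and reciprocity}

For $a, b \in R$ with $b \neq 0$, let $\leg{a}{b}$ be the $n$-th power residue symbol of $a$ modulo $bR$, viewed as a complex number through a fixed embedding of $K$ \cite[Exercise 1]{CF67}. It is completely multiplicative in each entry, and equals $1$ if $b$ is a unit. As a function of $a$ it is a \emph{character modulo $b$}, meaning a character of $(R/bR)^\times$ extended by zero. For prime $b$ this character has order exactly $n$.

Let $[x]$ be the class of $x$ in the finite group $\Gamma := K_S^\times / (K_S^\times)^n$. The reciprocity law \cite[Exercise 2]{CF67} states that
\begin{equation}\label{eq:reciprocity}
    \Leg{a}{b} = \eta(a, b) \Leg{b}{a} \qquad \text{for all non-zero } a, b \in R,
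\end{equation}
where $\eta(a,b)$ is a root of unity depending only on $[a]$ and $[b]$, namely a product of Hilbert symbols over $\tS$. Both sides vanish if $a$ and $b$ are not coprime.

\subsection{The Hecke characters}\label{sec:hecke}

We recall the definition used in \cite[Section 2.3]{dF26}. One fixes a modulus $\fc$ supported on $S$ such that $x \equiv 1 \pmod{\fc}$ implies $[x] = [1]$, a set $\cE \subset I(S)$ of representatives for the quotient of the ray class group modulo $\fc$ by its $n$-th powers, and a generator $m_E$ of $ER$ for each $E \in \cE$. Given coprime $\fa, \fb \in I(S)$, one writes
\begin{equation}\label{eq:decomposition}
    \fa = (x) E \fg^n \qquad \text{with } x \in K^\times, \quad x \equiv 1 \ (\mathrm{mod}\ \fc), \quad E \in \cE,
\end{equation}
for a fractional ideal $\fg$ prime to $S$. Choosing $\fg$ prime to $\fb$ as well, one sets $\chi_\fa(\fb) := \leg{xm_E}{\fb}$. If $\fa$ and $\fb$ have a common factor, then $\chi_\fa(\fb) := 0$.

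\begin{lemma}[Passing to elements]\label{lem:elements}
    For each $\fa \in I(S)$ there is a generator $a$ of $\fa R$ such that $\chi_\fa(\fb) = \leg{a}{b}$ whenever $\fb \in I(S)$ and $\fb R = bR$.
\end{lemma}

\begin{proof}
    Take any decomposition \eqref{eq:decomposition} and any generator $g$ of $\fg R$, and set $a := xm_Eg^n$. As $E$ is determined by $\fa$, other choices multiply $a$ by a unit $u$ with $[u] = [1]$. By \eqref{eq:reciprocity} we have $\leg{u}{b} = \eta(u,b) = \eta(1,b) = 1$, so $\leg{a}{b}$ does not depend on the choices. If $\fb$ is prime to $\fa$, we may therefore take $\fg$ prime to $\fb$, and the claim follows from the definition. Otherwise both sides are zero.
\end{proof}

\section{Poisson summation and Gauss sums}

\subsection{Poisson summation formula}

There are an additive character $e$ and a Haar measure on $K_S$ with the following properties. An element $x \in K$ lies in $R$ if and only if $e(xy) = 1$ for all $y \in R$, and every Schwartz--Bruhat function $f$ on $K_S$ satisfies
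\begin{equation*}
    \sum_{a \in R} f(a) = \sum_{k \in R} \widehat{f}(k), \qquad \text{where} \quad \widehat{f}(y) := \int_{K_S} f(x) e(-xy) \, dx.
\end{equation*}
This is the adelic Poisson formula \cite[Chapter XV, \S4]{CF67}, with the indicator of the local integers at each place outside $\tS$. One takes $e(x) = e_0(x/\delta)$, where $e_0$ is the standard character and $\delta$ generates the extension of the different to $R$.

For $k \in R$ and any character $\psi$ modulo $q$, define the normalized Gauss sum
\begin{equation*}
    g(k; \psi, q) := \cN(q)^{-1/2} \sum_{x \bmod q} \psi(x) e(kx/q).
\end{equation*}
Poisson summation in each residue class modulo $q$ gives, for $t \in K_S^\times$,
\begin{equation}\label{eq:poisson}
    \sum_{a \in R} \psi(a) f(a/t) = \frac{\cN(t)}{\cN(q)^{1/2}} \sum_{k \in R} g(k; \psi, q) \widehat{f}(kt/q).
\end{equation}
We will use \eqref{eq:poisson} with one fixed weight.

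\begin{lemma}[Choice of weight]\label{lem:weight}
    There is a Schwartz--Bruhat function $W \geq 0$ on $K_S$ such that $W(x) \geq 1$ if $\max_v |x|_v \leq C_0^2$, and $\widehat{W}(y) = 0$ if $\max_v |y|_v > 1$. Moreover, for each $\eps > 0$ there is $\Phi \in L^1(\R^s)$ such that for all $y \in K_S^\times$,
    \begin{equation}\label{eq:mellin}
        \widehat{W}(y) = \int_{\R^s} \Phi(\tau) \omega_\tau(y) \, d\tau, \qquad \text{where} \quad \omega_\tau(y) := \prod_{v \in \tS} |y|_v^{-\eps + i\tau_v}.
    \end{equation}
\end{lemma}

\begin{proof}
    Take $W = \prod_v W_v$. For finite $v$, let $W_v$ be the indicator of a large ball about $0$, so that $\widehat{W}_v$ is a multiple of the indicator of a small ball. For complex $v$, let $W_v = |\widehat{\phi}|^2$, where $\phi \geq 0$ is smooth and radial, has integral $2$, and is supported close enough to $0$. Then $\widehat{W}_v$ is a multiple of $\phi * \phi$, and the first two properties hold.

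    In both cases $\widehat{W}_v(y) = V_v(\log |y|_v)$ for a smooth function $V_v$ on $\R$ which vanishes near $+\infty$ and has bounded derivatives of every order $\geq 0$. Fourier inversion for the Schwartz functions $\exp(\eps u) V_v(u)$ gives \eqref{eq:mellin}.
\end{proof}

\subsection{Gauss sum splitting}

A change of variables and the Chinese remainder theorem give the usual rules
\begin{align}
    g(uk; \psi, q) &= \overline{\psi(u)} \, g(k; \psi, q) && \text{if } (u, q) = 1, \label{eq:twist} \\
    g(k; \psi_1\psi_2, q_1q_2) &= \psi_1(q_2) \psi_2(q_1) \, g(k; \psi_1, q_1) \, g(k; \psi_2, q_2) && \text{if } (q_1, q_2) = 1, \label{eq:crt}
\end{align}
where $\psi_i$ is a character modulo $q_i$. Neither these rules nor the next bound require primitivity.

\begin{lemma}[Size of Gauss sums]\label{lem:size}
    We have $|g(k; \psi, q)|^2 \leq \cN((k,q))$.
\end{lemma}

\begin{proof}
    Let $U := (R/qR)^\times$. Multiplication by $k$ on $R/qR$ has a kernel of size $\cN((k,q))$. Thus \eqref{eq:twist} and Parseval's identity give
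    \begin{equation*}
        |U| \cdot |g(k; \psi, q)|^2 = \sum_{u \in U} |g(uk; \psi, q)|^2 \leq \cN((k,q)) \sum_{\ell \bmod q} |g(\ell; \psi, q)|^2 = \cN((k,q)) \cdot |U|. \qedhere
    \end{equation*}
\end{proof}

The sums that will occur are
\begin{equation*}
    G_k(b_1, b_2) := g\Big(k; \Leg{\cdot}{b_1} \overline{\Leg{\cdot}{b_2}}, b_1b_2\Big).
\end{equation*}
Set also $g_m := g\big(1; \leg{\cdot}{m}, m\big)$ and $\gamma(c, m) := \leg{c}{m} \leg{m}{c} g_m$. Lemma~\ref{lem:size} shows that $|\gamma(c,m)| \leq 1$.

\begin{lemma}[Splitting]\label{lem:splitting}
    Let $k, c_1, c_2, m_1, m_2 \in R$ be non-zero, with $c_1c_2 \mid k^\infty$ and $(m_1m_2, k) = 1$. Then
    \begin{equation*}
        G_k(c_1m_1, c_2m_2) = \xi \cdot G_k(c_1, c_2) \cdot \mathbf{1}_{(m_1, m_2) = 1} \cdot \gamma(c_1, m_1) \overline{\Leg{m_1}{k}} \cdot \overline{\gamma(c_2, m_2)} \Leg{m_2}{k},
    \end{equation*}
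    where $|\xi| = 1$ and $\xi$ depends only on $k, c_1, c_2, [m_1], [m_2]$.
\end{lemma}

\begin{proof}
    Put $b_i := c_im_i$. If a prime $p$ divides $m_1$ and $m_2$, then $b_1b_2/p$ is a period of $\leg{\cdot}{b_1} \overline{\leg{\cdot}{b_2}}$. Shifting the variable of summation gives $G_k(b_1,b_2) = e(ky/p) G_k(b_1,b_2)$ for all $y \in R$. Since $p \nmid k$, it follows that $G_k(b_1,b_2) = 0$.

    Otherwise the moduli $c_1c_2$, $m_1$, $m_2$ are pairwise coprime, and \eqref{eq:crt} and \eqref{eq:twist} give
    \begin{align*}
        G_k(b_1, b_2) = {}& \Leg{m_1m_2}{c_1} \overline{\Leg{m_1m_2}{c_2}} \Leg{c_1c_2m_2}{m_1} \overline{\Leg{c_1c_2m_1}{m_2}} \\
        & \times G_k(c_1, c_2) \cdot \overline{\Leg{k}{m_1}} g_{m_1} \cdot \Leg{-k}{m_2} \overline{g_{m_2}}.
    \end{align*}
    Expand the four symbols in the first line. Those linking $c_i$ with $m_i$ go into $\gamma(c_i, m_i)$. The other six form three pairs of the shape $\leg{x}{y} \overline{\leg{y}{x}} = \eta(x,y)$. Applying \eqref{eq:reciprocity} also to the two symbols in the second line, we obtain the lemma with
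    \begin{equation*}
        \xi = \eta(m_2, c_1) \, \eta(c_2, m_1) \, \eta(m_2, m_1) \, \overline{\eta(k, m_1)} \, \eta(-k, m_2). \qedhere
    \end{equation*}
\end{proof}

\section{Application of Poisson summation}

By an \emph{$X$-set} we mean a set of non-zero elements of $R$ which have norm at most $X$ and generate distinct ideals. For an $A$-set $\cA$ and a $B$-set $\cB$, put
\begin{equation}\label{eq:norm}
    \Lambda(\cA, \cB) := \sup_{\normt{\lambda} = 1} \sum_{a \in \cA} \Big| \sum_{b \in \cB} \lambda_b \Leg{a}{b} \Big|^2 = \sup_{\normt{\lambda} = 1} \sum_{b \in \cB} \Big| \sum_{a \in \cA} \lambda_a \overline{\Leg{a}{b}} \Big|^2.
\end{equation}
The two suprema agree because a matrix and its adjoint have the same norm.

Let $Z, \rho \geq 1$ be parameters. \textbf{No implied constant will depend on $Z$ or $\rho$.} Define $H = H(Z, \rho)$ as the least number such that
\begin{equation}\label{eq:H}
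    \Lambda(\cA, \cB) \leq H A B^{1/n} \qquad \text{whenever } 1 \leq B \leq Z \text{ and } A \geq \rho B,
\end{equation}
for all $A$-sets $\cA$ and $B$-sets $\cB$. It is finite, since $\Lambda(\cA, \cB) \leq |\cA| |\cB| \ll AZ$. We first show that $H$ controls the non-zero frequencies.

\begin{lemma}[The dual sum]\label{lem:dual}
    Let $Q \geq 1$ and $\rho Q \leq B \leq Z$. For any $Q$-set $\cQ$, any $B$-set $\cB$, any complex sequences $\alpha, \beta$ on $\cB$, and any $\eps > 0$,
    \begin{equation}\label{eq:dual}
        \sum_{k \in \cQ} \Big| \sum_{b_1, b_2 \in \cB} \alpha_{b_1} \overline{\beta_{b_2}} G_k(b_1, b_2) \Big| \ll_\eps Z^\eps H B Q^{1/n} \big( \normt{\alpha}^2 + \normt{\beta}^2 \big).
    \end{equation}
\end{lemma}

\begin{proof}
    Fix one generator of each non-zero ideal, and let $c, c_1, c_2, r, h$ run over these generators. Given $k$, each $b \in \cB$ factors uniquely as $b = cm$ with $c \mid k^\infty$ and $m \in R$ prime to $k$. For $\cC \in \Gamma$ put
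    \begin{equation*}
        \cS_\alpha(k; c, r, \cC) := \sum_{\substack{m \in R,\ cm \in \cB \\ r \mid m,\ [m] = \cC}} \alpha_{cm} \gamma(c, m) \overline{\Leg{m}{k}},
    \end{equation*}
    in which the symbol already enforces $(m, k) = 1$. We apply Lemma~\ref{lem:splitting} and detect $(m_1, m_2) = 1$ with the M\"obius function. The sum over $b_1, b_2$ in \eqref{eq:dual} becomes
    \begin{equation*}
        \sum_{\substack{c_1, c_2 \mid k^\infty \\ \cN(c_1), \cN(c_2) \leq B}} \sum_{\cC_1, \cC_2 \in \Gamma} \sum_r \mu(r) \, \xi \, G_k(c_1, c_2) \, \cS_\alpha(k; c_1, r, \cC_1) \, \overline{\cS_\beta(k; c_2, r, \cC_2)}.
    \end{equation*}
    Lemma~\ref{lem:size} gives $|G_k(c_1, c_2)|^2 \leq \cN((k, c_1)) \cN((k, c_2))$, so each term has absolute value at most
    \begin{equation*}
        \cN((k, c_1)) \, |\cS_\alpha(k; c_1, r, \cC_1)|^2 + \cN((k, c_2)) \, |\cS_\beta(k; c_2, r, \cC_2)|^2.
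    \end{equation*}
    For each $k$ the pair $(c_i, \cC_i)$ takes $O_\eps(Z^\eps)$ values, by \eqref{eq:rankin}. Hence the left side of \eqref{eq:dual} is $\ll_\eps Z^\eps (T_\alpha + T_\beta)$, where
    \begin{equation*}
        T_\alpha := \sum_{c, r, \cC} \sum_{h \mid c} \cN(h) \sum_{\substack{k \in \cQ \\ h \mid k}} |\cS_\alpha(k; c, r, \cC)|^2.
    \end{equation*}
    Here we wrote $h$ for $(k,c)$, and then kept only the conditions $h \mid c$ and $h \mid k$, by positivity.

    Fix $c, r, \cC, h$, with $\cN(h) \leq Q$ since otherwise the sum over $k$ is empty. The elements $m$ with $cm \in \cB$ form a $B/\cN(h)$-set, and the elements $k/h$ form a $Q/\cN(h)$-set. The ratio of these lengths is $B/Q \geq \rho$. Writing $\leg{m}{k} = \leg{m}{h} \leg{m}{k/h}$, we may therefore apply \eqref{eq:H} to the second form of \eqref{eq:norm}. This gives
    \begin{equation*}
        \sum_{\substack{k \in \cQ \\ h \mid k}} |\cS_\alpha(k; c, r, \cC)|^2 \leq H \frac{B}{\cN(h)} Q^{1/n} \sum_{\substack{m \in R,\ cm \in \cB \\ r \mid m,\ [m] = \cC}} |\alpha_{cm}|^2.
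    \end{equation*}
    The factors $\cN(h)$ cancel in $T_\alpha$. As $h$, $c$ and $r$ all divide $b = cm$, the divisor bound yields $T_\alpha \ll_\eps Z^\eps HBQ^{1/n} \normt{\alpha}^2$. The same holds for $\beta$, and we finish by renaming $\eps$.
\end{proof}

Let $\nu(\cB)$ be the largest number of elements of $\cB$ whose ideals have the same $n$-th power free part. We can now prove a precise form of \eqref{eq:sketch}.

\begin{prop}[Basic inequality]\label{prop:basic}
    Let $1 \leq B \leq Z$ and $A \geq \rho B$. For any $A$-set $\cA$, any $B$-set $\cB$, and any $\eps > 0$,
    \begin{equation*}
        \Lambda(\cA, \cB) \ll_\eps Z^\eps A \big( \nu(\cB) + H (B^2/A)^{1/n} \big).
    \end{equation*}
\end{prop}

\begin{proof}
    The second form of \eqref{eq:norm} shows that $\Lambda$ is subadditive in $\cB$, and the claimed bound increases with $B$. Splitting $\cB$ into $O(\log 2Z)$ dyadic pieces, we may thus assume that $B/2 < \cN(b) \leq B$ for all $b \in \cB$. Multiplying an entry by the $n$-th power of a unit does not change the residue symbol, so by (U1) we may also assume that all elements of $\cA$ and $\cB$ are balanced.

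    Choose a balanced $t \in K_S^\times$ with $\cN(t) = A$. Then the weight of Lemma~\ref{lem:weight} satisfies $W(a/t) \geq 1$ for all $a \in \cA$. For $\normt{\lambda} = 1$, positivity and \eqref{eq:poisson} give
    \begin{align}
        \sum_{a \in \cA} \Big| \sum_{b \in \cB} \lambda_b \Leg{a}{b} \Big|^2 &\leq \sum_{a \in R} W(a/t) \Big| \sum_{b \in \cB} \lambda_b \Leg{a}{b} \Big|^2 \nonumber \\
        &= A \sum_{k \in R} \sum_{b_1, b_2 \in \cB} \frac{\lambda_{b_1} \overline{\lambda_{b_2}}}{\cN(b_1b_2)^{1/2}} \, G_k(b_1, b_2) \, \widehat{W}\Big(\frac{kt}{b_1b_2}\Big). \label{eq:expanded}
    \end{align}

    Consider first $k = 0$. We have $|G_0(b_1, b_2)| \leq \cN(b_1b_2)^{1/2}$, and this sum vanishes unless $\leg{\cdot}{b_1} \overline{\leg{\cdot}{b_2}}$ is principal. Since the symbol modulo a prime has order $n$, that happens only if $b_1R$ and $b_2R$ have the same $n$-th power free part. Using $2|\lambda_{b_1} \lambda_{b_2}| \leq |\lambda_{b_1}|^2 + |\lambda_{b_2}|^2$, we see that $k=0$ contributes $O(A\nu(\cB))$.

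    Now put $Q := B^2/A$, so that $\rho Q \leq B$. By the support of $\widehat{W}$, the other frequencies in \eqref{eq:expanded} may be restricted to those $k \neq 0$ with $\cN(k) \leq Q$ and $\max_v |k|_v \leq C_0^3 Q^{1/s}$. There are none if $Q < 1$. Otherwise, by (U2), they can be partitioned into $O_\eps(Z^\eps)$ sets, each of which is a $Q$-set. For one such set $\cQ$, insert \eqref{eq:mellin}. Since $\omega_\tau$ is multiplicative and $|\omega_\tau(kt)| = \cN(kt)^{-\eps} \leq 1$, the contribution of $\cQ$ to \eqref{eq:expanded} is
    \begin{equation*}
        \ll_\eps A \sup_{\tau \in \R^s} \sum_{k \in \cQ} \Big| \sum_{b_1, b_2 \in \cB} \alpha_{b_1} \overline{\beta_{b_2}} G_k(b_1, b_2) \Big|,
    \end{equation*}
    where
    \begin{equation*}
        \alpha_b := \frac{\lambda_b}{\cN(b)^{1/2} \, \omega_\tau(b)} \qquad \text{and} \qquad \beta_b := \frac{\lambda_b}{\cN(b)^{1/2} \, \overline{\omega_\tau(b)}}.
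    \end{equation*}
    We have $\normt{\alpha}^2 = \normt{\beta}^2 \leq 2Z^{2\eps}/B$. By Lemma~\ref{lem:dual}, the non-zero frequencies therefore contribute $O_\eps(Z^{4\eps} AHQ^{1/n})$ in total. Renaming $\eps$ completes the proof.
\end{proof}

\section{The absorption argument}

Elements of a $B$-set which share their $n$-th power free part are distinguished by the $n$-th power of an ideal of norm at most $B^{1/n}$. Hence every $B$-set satisfies
\begin{equation}\label{eq:nu}
    \nu(\cB) \ll B^{1/n}.
\end{equation}
This lets us eliminate $H$ from Proposition~\ref{prop:basic}.

\begin{prop}[Absorption]\label{prop:absorption}
    Let $A \geq B \geq 1$. For any $A$-set $\cA$, any $B$-set $\cB$, and any $\eps > 0$,
    \begin{equation*}
        \Lambda(\cA, \cB) \ll_\eps B^\eps \big( A\nu(\cB) + A^{1-1/n} B^{2/n} \big).
    \end{equation*}
\end{prop}

\begin{proof}
    Throughout the range of \eqref{eq:H}, Proposition~\ref{prop:basic} and \eqref{eq:nu} bound the left side of \eqref{eq:H} by $O_\eps\big(Z^\eps (1 + \rho^{-1/n}H) AB^{1/n}\big)$. By the minimality of $H$, there is a constant $C = C(\eps) \geq 1$ such that
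    \begin{equation*}
        H \leq CZ^\eps \big(1 + \rho^{-1/n} H\big) \qquad \text{for all } Z, \rho \geq 1.
    \end{equation*}
    Choose $\rho := (2CZ^\eps)^n$. Then $H \leq CZ^\eps + H/2$, and since $H$ is finite we get $H \leq 2CZ^\eps$.

    Now let $A, B, \cA, \cB$ be as in the statement, and take $Z := B$. An $A$-set is also a $\rho A$-set, and $\rho A \geq \rho B$. So Proposition~\ref{prop:basic} applies with $\rho A$ in place of $A$, and gives
    \begin{equation*}
        \Lambda(\cA, \cB) \ll_\eps B^\eps \rho A \big( \nu(\cB) + H(B^2/A)^{1/n} \big) \ll_\eps B^{(n+2)\eps} \big( A\nu(\cB) + A^{1-1/n}B^{2/n} \big).
    \end{equation*}
    It remains to replace $\eps$ by $\eps/(n+2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:unrestricted}]
    By Lemma~\ref{lem:elements}, we have $\Theta_n(A, B) = \Lambda(\cA, \cB)$ for an $A$-set $\cA$ and a $B$-set $\cB$ consisting of generators of $n$-th power free ideals. In particular $\nu(\cA) = \nu(\cB) = 1$. If $A \geq B$, then Proposition~\ref{prop:absorption} gives
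    \begin{equation*}
        \Theta_n(A, B) \ll_\eps B^\eps \big(A + A^{1-1/n}B^{2/n}\big).
    \end{equation*}
    If $A < B$, split $\cA$ according to the class $[a] \in \Gamma$. On each class, the factor $\eta(a,b)$ in \eqref{eq:reciprocity} depends only on $b$ and can be moved into $\lambda_b$. Conjugating and using the second form of \eqref{eq:norm}, we find that $\Lambda(\cA, \cB) \leq |\Gamma| \cdot \Lambda(\cB, \cA)$. Proposition~\ref{prop:absorption} now gives
    \begin{equation*}
        \Theta_n(A, B) \ll_\eps A^\eps \big(B + A^{2/n}B^{1-1/n}\big).
    \end{equation*}
    This proves Theorem~\ref{thm:main}. Theorem~\ref{thm:unrestricted} follows in the same way, using \eqref{eq:nu} and the inequality $A^{1-1/n}B^{2/n} \leq AB^{1/n}$ for $A \geq B$.
\end{proof}

\end{document}
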